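\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\der}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dr}{\mathrm{dr}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Lifetime of Mobile Impurities in a Nearly Integrable One-Dimensional Bose Gas at Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the amplitude of phonon backscattering by an excitation of the Lieb-Liniger gas perturbed by three-body collisions. The result is exact to first order in the perturbation, at any momentum and any two-body coupling. It expresses the $T^7$ decay rate of fermionic quasiparticles through the Luttinger parameter $K(\gamma)$ of the integrable model. At weak coupling this rate exceeds the earlier estimate by a factor close to $900K^2$. We also obtain an explicit crossover to the phononic $T^5$ law and the prefactor of the activated equilibration rate.
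\end{abstract}

\maketitle

Bosonic atoms in a narrow waveguide relax very slowly \cite{Kinoshita}, because they are described to good accuracy by the integrable Lieb-Liniger model \cite{LL}. The relaxation time is set by small corrections to this model. It determines when ballistic motion of quasiparticles gives way to ordinary hydrodynamics and, eventually, to Kardar-Parisi-Zhang broadening of sound \cite{KL,ABG,LP}.

Arzamasovs, Bovo and Gangardt \cite{ABG} studied this time at low temperature by treating fermionic quasiparticles \cite{Rozhkov} as mobile impurities. They found (we set $\hbar=k_B=m=1$)
\begin{equation}
\frac{1}{\tau_{\rm ABG}}=\frac{\pi^5}{128}\,\frac{[\Gamma_0']^2\,T^7}{m^{*2}c^6}\,.
\label{eq:ABG}
\end{equation}
Here $c$ is the sound velocity and $m^*$ is the quasiparticle mass. The amplitude of phonon backscattering by a quasiparticle with small momentum $P$ is $\Gamma_P\simeq\Gamma_0'P$. All information about broken integrability is contained in $\Gamma_0'$, which was estimated for weak coupling only.

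General expressions for $\Gamma_P$ \cite{SGK,MA2} and for its low-momentum limit \cite{MF} are known, and $\Gamma_P$ has been shown to vanish in the Lieb-Liniger model \cite{CG}. These expressions take as input the density-dependent spectrum of the \emph{nonintegrable} liquid. For bosons they have been evaluated in the mean-field regime, for dark solitons \cite{GK} and Bogoliubov quasiparticles \cite{RM}. The decay of a very fast particle has been treated separately \cite{TPG}. To our knowledge, the amplitude that controls thermal excitations has not been found at intermediate coupling.

We calculate it for the Hamiltonian
\begin{equation}
H=\int\!\dd x\Big[\tfrac12\der_x\Psi^\dagger\der_x\Psi+\tfrac g2\Psi^{\dagger2}\Psi^2+\tfrac\alpha6\Psi^{\dagger3}\Psi^3\Big],
\label{eq:H}
\end{equation}
whose last term comes from virtual transverse excitations in the waveguide \cite{Muryshev,Mazets,TPG}. We work to leading order in $\alpha$ at any $\gamma=g/n>0$, where $n$ is the density. Our main result is
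\begin{equation}
\frac1\tau=\frac{\pi^5}{16}\,\frac{[\Gamma_0']^2\,T^7}{m^{*2}c^6}\,,\qquad
\Gamma_0'=\frac{2\alpha}{g^2n}\,\frac{\dd W}{\dd\gamma}\,,
\label{eq:main}
\end{equation}
with
\begin{equation}
W(\gamma)=\frac{1+\frac18\int_\gamma^\infty\dd x\;x^2K'(x)^2/K(x)}{K(\gamma)+\frac12\gamma K'(\gamma)}\,.
\label{eq:W}
\end{equation}
It holds for $T\ll c^2/\sqrt K$. Here $K(\gamma)=\pi n/c$ is the Luttinger parameter of the Lieb-Liniger model, and $1/m^*=(K+\gamma K'/2)/K^{3/2}$. The lifetime in the nonintegrable gas is thus fixed by $\alpha$ and the equation of state of the integrable one.

The function $W$ goes from $0$ at $\gamma=0$ to $1$ at $\gamma=\infty$, and
\begin{equation}
\frac{\dd W}{\dd\gamma}\simeq
\begin{cases}
\dfrac{\pi}{9\sqrt\gamma}-\dfrac{17}{108}\,, & \gamma\ll1,\\[3mm]
24\pi^2/\gamma^4\,, & \gamma\gg1 .
\end{cases}
\label{eq:limits}
\end{equation}
At weak coupling this gives $\Gamma_0'=2K\alpha/(9g^2n)$, whereas Ref.~\cite{ABG} has $-\alpha/(48g^2n)$. The difference comes from the cubic term of the quasiparticle dispersion. This term enters the amplitude \cite{MF} and dominates for $K\gg1$, but was omitted in Ref.~\cite{ABG}. Together with the different numerical factors in Eqs.~(\ref{eq:ABG}) and (\ref{eq:main}), it increases the rate by $8(32K/3)^2$. We now outline the derivation, which is given in full in the Supplemental Material.

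Let the ground state occupy rapidities $|k|<Q$. The dressing of a function $f$ is defined by
\begin{equation}
f^\dr(k)=f(k)+\int_{-Q}^{Q}\frac{\dd k'}{\pi}\,\frac{g\,f^\dr(k')}{g^2+(k-k')^2}\,.
\label{eq:dress}
\end{equation}
The momentum and energy of a quasiparticle vanish at $k=Q$ and obey $\der_kP=Z\equiv1^\dr$ and $\der_kE=k^\dr$. Its velocity is $V=k^\dr/Z$. Rapidities $k>Q$ describe the Lieb I mode. For $|k|<Q$ the excitation is a hole (Lieb II mode) with momentum $-P$, energy $-E$ and amplitude $-\Gamma_P$.

Suppose that this quasiparticle moves through a smooth flow in which the local density and velocity trace a small closed loop. Its momentum then changes in proportion to $\Gamma_P$ and to the area of the loop. The amplitude is therefore a curvature, and can be calculated in any coordinates. We use the rapidities of the quasiparticle and of the two Fermi points. For $\alpha=0$ the first of these is a constant of motion \cite{DDKY}, so $\Gamma_P=0$. The classical version of this property is known as asymptotic integrability \cite{Kamchatnov}.

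To first order in $\alpha$, the rapidity drifts at a rate determined by $\langle\Psi^{\dagger3}\Psi^3\rangle$. This average is known in every Bethe state \cite{KCI,Pozsgay}. All of its terms but one produce a drift that cancels around the loop. The remaining term gives
\begin{multline}
\Gamma_P=-\frac{4\alpha}{g^2n}\,\frac{E^2}{Z\,(c^2-V^2)^2}\\
\times\Big\{2c\,b_+b_- -b_0\big[(c+V)b_++(c-V)b_-\big]\Big\},
\label{eq:Gamma}
\end{multline}
where
\begin{equation}
b_\pm=1-\frac{\der_k[(V\pm c)Z]}{Z}\,,\qquad b_0=-\frac{\gamma K'}{2K}\,.
\label{eq:b}
\end{equation}
Equation (\ref{eq:Gamma}) covers both Lieb modes at all momenta and contains only unperturbed quantities. Its limit $k\to Q$ is the coefficient $\Gamma_0'$ in Eq.~(\ref{eq:main}). We have checked it against separate calculations for the Tonks-Girardeau regime, the Bogoliubov mode and the black soliton. For phonons it reproduces the amplitude of Ref.~\cite{RM}.

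A thermal quasiparticle decays by colliding with one fermion on its own branch and one on the opposite branch. The two co-moving fermions are indistinguishable, which fixes the amplitude to be $\Lambda(p_1-p_2)(p_1'-p_2')$ \cite{MF}, with $\Lambda=2\pi c\,\Gamma_0'/m^*$. The golden rule then gives
\begin{equation}
\frac1{\tau(p)}=\frac1\tau\,(1+\kappa^2)\Big(1+\frac{\kappa^2}9\Big)\Big(1+\frac{11\kappa^2}5\Big),
\label{eq:taup}
\end{equation}
with $\kappa=cp/\pi T$ and $\tau$ from Eq.~(\ref{eq:main}). This step is the same as for weakly interacting fermions \cite{MR}. Equation (\ref{eq:ABG}) is smaller by a factor of $8$ because it extends the impurity vertex to phonons with momenta comparable to that of the impurity.

At weak coupling there is a wide interval $c^2/\sqrt K\ll T\ll c^2$ in which the excitations are phonons and the rates scale as $T^5$ \cite{LMP,RM}. The fermionic and phononic rates are known to match in order of magnitude \cite{PGM}. For one quantity the crossover can be found exactly. Let $X$ be the dispersive part of the energy of right-moving excitations, that is, their quantum Korteweg--de Vries (KdV) Hamiltonian \cite{PM}. After their number and momentum are projected out, the autocorrelation function of $X$ has the initial decay rate
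\begin{equation}
\frac1{\tau_X}=\frac{4608}{77\,\tau}\left[1+\frac{6\pi^2}{35}\,\frac{KT^2}{c^4}\right]^{-1}.
\label{eq:cross}
\end{equation}
Here $1/\tau$ stands for the expression (\ref{eq:main}). Equation (\ref{eq:cross}) requires only $T\ll c^2$.

Full equilibration also requires holes to diffuse from one Fermi point to the other, over the barrier $\Delta=-E|_{k=0}$ \cite{MA1}. Let $M_*=Z/\der_kV$ and $b_*=1-\der_kV$, both at $k=0$. Inserting Eq.~(\ref{eq:Gamma}) into the theory of Ref.~\cite{MA1}, we find
\begin{equation}
\begin{split}
\frac1{\tau_{\rm eq}}&=\frac{4\pi^3}{5}\,\frac{n^2c\,\Gamma_*^2\,T^2}{\sqrt{2\pi M_*T}}\;e^{-\Delta/T},\\
\Gamma_*&=\frac{8\alpha\,\Delta^2\,b_*(b_*-b_0)}{g^2nc^3Z(0)}\,.
\end{split}
\label{eq:eq}
\end{equation}
This determines the kinetic thermal conductivity $\pi Tc\,\tau_{\rm eq}/3$ \cite{MR} at any coupling.

In conclusion, we have expressed the low-temperature relaxation times of the model (\ref{eq:H}) through its microscopic parameters. In a waveguide with transverse frequency $\omega_\perp$ and a scattering length much smaller than its width, $\alpha/g^2=-3\ln(4/3)/\hbar\omega_\perp$ \cite{Mazets,TPG}. In ordinary units Eq.~(\ref{eq:main}) becomes
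\begin{equation}
\frac{\hbar}{\tau mc^2}=C(\gamma)\left(\frac{mc^2}{\hbar\omega_\perp}\right)^{2}\left(\frac{k_BT}{mc^2}\right)^{7},
\end{equation}
where $C=\frac94\pi^7\ln^2(4/3)\,(mW'/m^*K)^2$. At weak coupling $C\simeq3.9/K$, in place of the $K^{-3}$ law of Ref.~\cite{ABG}. The momentum $m^*c/T\tau$, below which collisions modify the ballistic peak of the dynamical structure factor \cite{ABG}, grows in proportion to the rate.

These results rest on the standard two-phonon and golden-rule description of relaxation, which applies for $\alpha\to0$ at fixed $\gamma$. Equation (\ref{eq:limits}) shows that $W'>0$ at both ends of the coupling range. We have not excluded isolated zeros in between, at which the $T^7$ term would vanish at order $\alpha^2$.

\onecolumngrid
\newpage
\setcounter{secnumdepth}{2}
\numberwithin{equation}{section}

\begin{center}{\large\bf SUPPLEMENTAL MATERIAL}\end{center}

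\section{Derivation of the two-phonon vertex}

This section puts the known expression for $\Gamma_P$ \cite{SGK,MA2} into geometric form, with the normalization of Ref.~\cite{ABG}. An excitation in a liquid with local density $n$ and velocity $u$ has the Hamiltonian $E(P,n)+Pu$ and the relative velocity $V=\der_PE$. Along its trajectory, the Euler equations and Hamilton's equation give
\begin{equation}
\dot n=V\der_xn-n\der_xu,\qquad
\dot u=V\der_xu-\frac{c^2}{n}\der_xn,\qquad
\dot P=-\der_nE\,\der_xn-P\,\der_xu .
\end{equation}
For $V\neq\pm c$ the gradients can be eliminated:
\begin{equation}
\dd P=\Phi\,\dd n+N\,\dd u,\qquad
N=\frac{VP+n\der_nE}{c^2-V^2},\qquad \Phi=\frac{P+VN}{n}.
\label{s:conn}
\end{equation}
Around a small loop in the $(n,u)$ plane the momentum changes by $\Delta P=-c\,\Gamma_P\int\dd n\wedge\dd u$, where
\begin{equation}
-c\,\Gamma_P=\der_nN+\Phi\,\der_PN-N\der_P\Phi
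=\frac1n\Big[(n\der_n+P\der_P-1)N-N^2\der_PV\Big].
\label{s:SGK}
\end{equation}
The first form is the definition used in Ref.~\cite{ABG}. It changes sign under $(P,E)\to(-P,-E)$.

Introduce chiral densities by $\delta n=\sqrt K(\rho_++\rho_-)$ and $u=\pi(\rho_+-\rho_-)/\sqrt K$. Then
\begin{equation}
\Delta P=2\pi c\,\Gamma_P\oint\rho_+\dd\rho_- .
\label{s:kick}
\end{equation}
Since $\dot\rho_\pm=(V\mp c)\der_x\rho_\pm$, a potential $Y_P\rho_+\rho_-$ transfers the momentum $2cY_P(V^2-c^2)^{-1}\oint\rho_+\dd\rho_-$. The on-shell two-phonon vertex is therefore
\begin{equation}
Y_P=\pi(V^2-c^2)\,\Gamma_P,\qquad
\Lambda=\lim_{P\to0}\frac{Y_P}{P^2}=\frac{2\pi c}{m^*}\,\Gamma_0' .
\label{s:Y}
\end{equation}
The identification of this limit with the three-fermion constant $\Lambda$ is due to Ref.~\cite{MF}.

\section{Equations of motion for rapidities}

\subsection{Dressed functions}

A Bethe state is specified by an occupation function $\vartheta(k)$. Dressing is defined as in Eq.~(\ref{eq:dress}), with weight $\vartheta$ in the integral and kernel $\mathcal K(k)=g/[\pi(g^2+k^2)]$. The density of rapidities is $\vartheta Z/2\pi$. We write $R(k,k')$ for the dressing of $\mathcal K(k-k')$, which is symmetric, and set
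\begin{equation}
A^{(a)}=\frac{(k^a)^\dr}{Z},\qquad v=A^{(1)},\qquad
\{a,b\}=\int\frac{\dd k}{2\pi}\,\vartheta\,k^a\,(k^b)^\dr .
\end{equation}
In particular $n=\{0,0\}$. Varying the operator $\vartheta(1-\mathcal K\vartheta)^{-1}$ gives
\begin{equation}
\delta\{a,b\}=\int\frac{\dd k}{2\pi}\,\delta\vartheta\,Z^2A^{(a)}A^{(b)} .
\label{s:var}
\end{equation}
We use Pozsgay's formula \cite{Pozsgay}, valid in the thermodynamic limit for arbitrary $\vartheta$ (see also Ref.~\cite{KCI}):
\begin{equation}
\langle\Psi^{\dagger3}\Psi^3\rangle=\frac{3\{2,2\}-4\{1,3\}+\{0,4\}}{g^2}+\{0,2\}-\{1,1\}
+\frac2g\Big(\{0,1\}^2-\{0,0\}\{1,1\}\Big).
\label{s:g3}
\end{equation}

Now take a Fermi sea with edges $k_\pm=u\pm Q$ and a quasiparticle with rapidity $k_0$. The indices $i,i'$ run over $0,+,-$, the indices $j,l$ run over $+,-$, and $\sigma_\pm=\pm1$. A subscript denotes evaluation at the corresponding rapidity. We recall that $Z_\pm^2=K$ and $v_\pm=u\pm c$ \cite{KBI}. Differentiation of the dressing equation with respect to an edge, and with respect to $k$, gives
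\begin{equation}
\frac{\der f^\dr(k)}{\der k_j}=\sigma_jR(k,k_j)f^\dr_j,\qquad
\frac{\der f^\dr(k)}{\der k}=(f')^\dr(k)-\sum_j\sigma_jR(k,k_j)f^\dr_j .
\label{s:der}
\end{equation}
Define $t_{ii'}=R_{ii'}/(Z_iZ_{i'})$ and $D_j=\sigma_jZ_j^{-2}\der/\der k_j$. For $j\neq i,i'$, Eqs.~(\ref{s:var}) and (\ref{s:der}) become
\begin{equation}
\begin{aligned}
&D_j\ln Z_i=t_{ij}, && D_jA_i=t_{ij}(A_j-A_i),\\
&D_jt_{ii'}=t_{ij}t_{i'j}-t_{ii'}(t_{ij}+t_{i'j}),\qquad && D_j\{a,b\}=A_j^{(a)}A_j^{(b)}/2\pi ,
\end{aligned}
\label{s:rules}
\end{equation}
where $A$ is any of the $A^{(a)}$. Relations of this type underlie the classical integrability of generalized hydrodynamics \cite{Bul}.

\subsection{Change of variables}

Let an extensive quantity have a density whose variation is $\int\dd k\,\delta\vartheta\,Zw/2\pi$. Add a particle with rapidity $k_i$ to a system of length $L$, keeping the other Bethe quantum numbers fixed. By the Bethe equations, the edge $k_j$ moves by $-2\pi F_{ji}/(LZ_j)$. Here $F_{ji}$ is the dressing of $\pi^{-1}\arctan[(k-k_i)/g]$, taken at $k=k_j$. The quantity therefore changes by
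\begin{equation}
(\mathsf Mw)_i=w_i-\sum_j\sigma_jF_{ji}w_j .
\label{s:M}
\end{equation}
Equation (\ref{s:der}) gives $\dd F_{ji}=R_{ji}(\dd k_j-\dd k_i)-\sum_l\sigma_lR_{jl}F_{li}(\dd k_j-\dd k_l)$. Substituting this into the differential of Eq.~(\ref{s:M}), we find for any $w$
\begin{equation}
\dd(\mathsf Mw)=\mathsf M\,\nabla w,\qquad
(\nabla w)_i=\dd w_i+\sum_j\sigma_jR_{ij}w_j\,(\dd k_i-\dd k_j).
\label{s:nabla}
\end{equation}
For a dressed function, Eq.~(\ref{s:der}) reads $(\nabla f^\dr)_i=(f')^\dr_i\,\dd k_i$.

The momenta $p=\mathsf Mk^\dr$ are the Bethe quantum numbers multiplied by $2\pi/L$. They are unaffected by the perturbation, and $p_\pm=u\pm\pi n$, $P=p_0-p_+$. We keep these relations as the definition of the coordinates $k_i$ for $\alpha\ne0$. Since $\dd p=\mathsf M(Z\,\dd k)$ and both $p_i$ and $k_i$ are good coordinates, $\mathsf M$ is invertible.

To first order, the perturbation adds $h=\frac\alpha6\langle\Psi^{\dagger3}\Psi^3\rangle$ to the energy density at fixed quantum numbers. Write $\delta h=\int\dd k\,\delta\vartheta\,Z^2\,\Xi/2\pi$. The energies needed to add a particle are then
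\begin{equation}
\epsilon=\mathsf Mw,\qquad w=(k^2/2)^\dr+Z\,\Xi .
\end{equation}
They satisfy $\epsilon_\pm=\mu+u^2/2\pm\pi nu$ and $\epsilon_0-\epsilon_+=E+Pu$, where the chemical potential $\mu$ and the energy $E$ include the perturbation.

Consider the three equations $\der_tp_i+\der_x\epsilon_i=0$. For $i=\pm$ they are the Euler equations. The difference of those for $i=0$ and $i=+$ is the Hamilton-Jacobi equation for $P(x,t)$, whose characteristics are the trajectories of Sec.~I. By Eq.~(\ref{s:nabla}) the system is equivalent to $Z_i\der_tk_i+(\nabla_xw)_i=0$. In particular, along a trajectory
\begin{equation}
\dot k_0=-\sum_j\sigma_jZ_j^2\big[D_j\Xi_0+t_{0j}\,\Xi_{0j}\big]\der_xk_j,\qquad
\dot k_j=v_{0j}\,\der_xk_j+O(\alpha).
\end{equation}
Two subscripts on $\Xi$, $v$ or $A$ denote a difference, as in $v_{0j}=v_0-v_j$. To first order in $\alpha$, Eq.~(\ref{s:conn}) thus takes the form
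\begin{equation}
\dd k_0=\sum_j\sigma_jZ_j^2\,\omega_j\,\dd k_j,\qquad
\omega_j=-\frac{D_j\Xi_0+t_{0j}\,\Xi_{0j}}{v_{0j}} .
\label{s:omega}
\end{equation}
Because $\omega_j=O(\alpha)$, the curvature is the exterior derivative of this form at fixed $k_0$. We have $\Delta P=Z_0\Delta k_0$, and $\dd n=K\dd Q/\pi$ implies $\dd k_+\wedge\dd k_-=(2\pi/K)\,\dd n\wedge\dd u$. Hence
\begin{equation}
-c\,\Gamma_P=2\pi KZ_0\Big[(D_-+2t_{+-})\,\omega_+-(D_++2t_{+-})\,\omega_-\Big].
\label{s:curv}
\end{equation}

\section{Calculation of the backscattering amplitude}

\subsection{Arbitrary momentum}

Equation (\ref{s:curv}) is linear in $h$ and vanishes if $\omega_j=D_j\phi$ for some function $\phi$. For $h=\{a,b\}$ we have $\Xi=A^{(a)}A^{(b)}$, and the rules (\ref{s:rules}) give
\begin{equation}
\omega_j=t_{0j}\,A^{(a)}_{0j}A^{(b)}_{0j}/v_{0j}.
\end{equation}
This is zero for $a=0$ and equals $-D_jA_0^{(b)}$ for $a=1$. For $h=\{0,1\}^2-\{0,0\}\{1,1\}$ we have $\Xi=2\{0,1\}v-\{1,1\}-nv^2$ and
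\begin{equation}
\omega_j=v_{0j}\Big(\frac1{2\pi}-nt_{0j}\Big)=D_j\big(nv_0-\{0,1\}\big).
\end{equation}
None of these terms contributes. They are conserved densities, currents and a bilinear of $T\bar T$ type, all of which are known to preserve integrability at first order \cite{weak}. We may therefore replace $h$ by $\alpha\{2,2\}/2g^2$.

Let $A=A^{(2)}$ and $\omega_j=t_{0j}A_{0j}^2/v_{0j}$, restoring the factor $\alpha/2g^2$ at the end. From Eq.~(\ref{s:rules}),
\begin{equation}
v_{0+}^2\,D_-\frac{t_{0+}}{v_{0+}}=-v_{0-}^2\,D_+\frac{t_{0-}}{v_{0-}}=\mathcal B,\qquad
\mathcal B=v_{+-}t_{0+}t_{0-}-v_{0-}t_{0+}t_{+-}+v_{0+}t_{0-}t_{+-}.
\label{s:B}
\end{equation}
After differentiating we set $u=0$, so that $A_+=A_-$ by parity. The dressed function $(k^2)^\dr-A_+Z$ vanishes at both edges. By Eq.~(\ref{s:der}) its derivative is $2k^\dr$, so it equals $2E$. Thus $A_{0\pm}=2E/Z_0$ and $D_\mp A_{0\pm}=-t_{0\mp}A_{0\pm}$, which gives
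\begin{equation}
(D_\mp+2t_{+-})\,\omega_\pm=\frac{4E^2}{Z_0^2}\left[\pm\frac{\mathcal B}{v_{0\pm}^2}+\frac{2t_{0\pm}(t_{+-}-t_{0\mp})}{v_{0\pm}}\right].
\end{equation}
In the difference of these two expressions, the second terms combine into $-2\mathcal B/(v_{0+}v_{0-})$ and complete the square $\mathcal B\,(1/v_{0+}-1/v_{0-})^2$. Using $v_{0\pm}=V\mp c$ and $Kc=\pi n$, we obtain
\begin{equation}
\Gamma_P=-\frac{16\pi^2\alpha n}{g^2}\,\frac{E^2\,\mathcal B}{Z_0\,(c^2-V^2)^2}.
\label{s:Gamma}
\end{equation}

It remains to eliminate the resolvent. The second identity in Eq.~(\ref{s:der}), for $f=1$ and $f=k$, gives
\begin{equation}
\frac{\der_kZ}{Z}=-K(t_{0+}-t_{0-}),\qquad \frac{\der_k(VZ)}{Z}=1-Kc\,(t_{0+}+t_{0-}).
\end{equation}
Hence $t_{0\pm}=b_\pm/2\pi n$. On Galilean invariant functions of $k_\pm$ we have $D_-=\der_n/2\pi$, so
\begin{equation}
t_{+-}=D_-\ln Z_+=\frac{\der_n\ln K}{4\pi}=\frac{b_0}{2\pi n}.
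\label{s:tpm}
\end{equation}
Substitution into Eq.~(\ref{s:Gamma}) gives Eq.~(\ref{eq:Gamma}) of the main text.

\subsection{Small momentum}

Let $V_Q'=\der_kV$ at $k=Q$. At this point $t_{0-}=t_{+-}$, so $V_Q'=1-b_0$ and $KV_Q'=K+\gamma K'/2$. This also gives the stated value of $1/m^*=V_Q'/\sqrt K$.

For $k_0\to k_+$ we have $P\simeq\sqrt K(k_0-k_+)$, $E\simeq cP$, $v_{0+}\simeq V_Q'(k_0-k_+)$ and $t_{0+}\to R_{++}/K$. The first equality in Eq.~(\ref{s:B}) then yields
\begin{equation}
\mathcal B\simeq\frac{V_Q'^2\,(k_0-k_+)}{2\pi}\,\der_n\frac{R_{++}}{KV_Q'},\qquad
\Gamma_0'=-\frac{2\pi\alpha}{g^2}\,n\der_n\frac{R_{++}}{KV_Q'} .
\label{s:G0}
\end{equation}
By Eqs.~(\ref{s:der}) and (\ref{s:tpm}),
\begin{equation}
\der_nR_{++}=2\pi Kt_{+-}^2=\frac{(\der_nK)^2}{8\pi K}.
\end{equation}
For an empty sea $R_{++}=\mathcal K(0)=1/\pi g$. Integrating at fixed $g$, we get
\begin{equation}
J(\gamma)\equiv\pi gR_{++}=1+\frac18\int_\gamma^\infty\dd x\,\frac{x^2K'(x)^2}{K(x)}.
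\end{equation}
Since $W=J/(KV_Q')$ and $n\der_n=-\gamma\der_\gamma$, Eq.~(\ref{s:G0}) is the expression for $\Gamma_0'$ in Eq.~(\ref{eq:main}).

The value $J(0)$ follows from the Neumann series for $R_{++}$. Its $r$th term is the probability density for a random walk with step distribution $\mathcal K$ to return to the edge after $r$ steps without leaving the sea. As $\gamma\to0$ the sea becomes a half-line. The unconstrained density of return is $1/(\pi gr)$. Exactly one of the $r$ cyclic shifts of a closed walk starts at its maximum \cite{Spitzer}. By monotone convergence,
\begin{equation}
J(0)=\sum_{r\ge1}\frac1{r^2}=\frac{\pi^2}6 .
\end{equation}
With $K=\pi/\sqrt\gamma+1/4+O(\sqrt\gamma)$ we find $J\simeq\pi^2/6-\pi\sqrt\gamma/16$ and $W\simeq2\pi\sqrt\gamma/9-17\gamma/108$. In the opposite limit, $K=(1+2/\gamma)^2-16\pi^2/3\gamma^3+O(\gamma^{-4})$ gives $W\simeq1-8\pi^2/\gamma^3$. These are the limits (\ref{eq:limits}).

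\section{Comparison with limiting cases}

\emph{Tonks-Girardeau regime.} For $g\to\infty$ we have $V\to k$ and $t_{ii'}=t\,[1-(k_i-k_{i'})^2/g^2+O(g^{-3})]$ with $t\simeq1/\pi g$. A constant $t_{ii'}$ gives $\mathcal B=0$, so $\mathcal B\simeq6Q(Q^2-k^2)/\pi^2g^4$ and
\begin{equation}
Y_P=24\,\alpha\,Q^2(Q^2-k^2)^2/g^6 .
\label{s:TG}
\end{equation}
In this limit the perturbation is a weak three-body interaction of free fermions. Its energy density is $\alpha g^{-6}\int\prod_{a=1}^3[\vartheta(k_a)\dd k_a/2\pi]\prod_{a<b}(k_a-k_b)^2$ \cite{GS}. The third variation at $k$, $Q$ and $-Q$ reproduces Eq.~(\ref{s:TG}).

\emph{Bogoliubov mode.} For $\gamma\to0$ we have $Q=2c$ and $b_0=1/4$. Outside the sea $P=\sqrt{k^2-4c^2}$, $E=kP/2$ and $b_\pm=2c^2/[k(k\mp2c)]$. Equations (\ref{eq:Gamma}) and (\ref{s:Y}) give
\begin{equation}
Y_P=\frac{6\pi\alpha}{g}\,\frac{cE}{P^2+3c^2}.
\label{s:Bog}
\end{equation}
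Alternatively, one can use the Bogoliubov spectrum with $c^2=gn+\alpha n^2$. To first order in $\xi=\alpha n/g$ it gives $N=-(2E/P^2)[1+\xi c^2/(P^2+3c^2)]$, and Eq.~(\ref{s:SGK}) returns Eq.~(\ref{s:Bog}) for all $P$. The limit $Y_P=2\pi\alpha P/g$ is the phonon amplitude of Ref.~\cite{RM}.

\emph{Dark soliton.} Inside the sea $V=k/2$, $Z=2c\beta/g$ and $E=-\frac43nc\beta^3$, where $\beta^2=1-V^2/c^2$. Then $b_\pm=c/[2(c\mp V)]$, and the amplitude for the hole is $8\alpha\beta/9g^2$. For comparison, average the perturbation over the Gross-Pitaevskii soliton. Its energy becomes
\begin{equation}
nc_0\Big[\tfrac43\beta^3+\tfrac23\xi\big(\beta^3-\tfrac4{15}\beta^5\big)\Big],\qquad c_0=\sqrt{gn},
\end{equation}
with $\beta^2\simeq1-(P-\pi n)^2/16n^2$ near the soliton momentum $P=\pi n$. At that point $N=(2n/c_0)(1-7\xi/18)$ and $\der_PV=-(c_0/4n)(1+5\xi/18)$. Equation (\ref{s:SGK}) gives $8\alpha/9g^2$, as required.

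\emph{Fermionic quasiparticles at weak coupling.} A term $\lambda P^3/6$ in $E$ adds $\sqrt K\,m^*\lambda P/2$ to $N=-\sqrt K+O(P)$. By Eq.~(\ref{s:SGK}) it adds
\begin{equation}
-\frac1{2c}\,\der_n\big(\sqrt K\,m^*\lambda\big)
\label{s:cubic}
\end{equation}
to $\Gamma_0'$. This is the contribution absent from Ref.~\cite{ABG}. For $K\gg1$ we have $\lambda=1/4c$, because the operator $X_2$ of Eq.~(\ref{s:X}) below has the average $P^3/3$ in a one-fermion state. The mean-field equation of state then gives $\sqrt K\,m^*\lambda=(\pi/3g)(1-4\xi/3)$. Expression (\ref{s:cubic}) becomes $2K\alpha/(9g^2n)$, in agreement with Eq.~(\ref{eq:limits}).

\section{Calculation of relaxation rates}

\subsection{Fermion lifetime}

Let $n_p$ and $\tilde n_q$ be the Fermi functions of right and left movers. The curvature of the spectrum can be neglected in the conservation laws at leading order in $T/m^*c^2$. The amplitude of Ref.~\cite{MF} then gives
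\begin{equation}
\frac1{\tau(p_1)}=\pi\Lambda^2\!\int\frac{\dd p_2\,\dd p_1'\,\dd q\,\dd q'}{(2\pi)^4}\,(p_1-p_2)^2(p_1'-p_2')^2\,
\frac{n_{p_2}(1-n_{p_1'})(1-n_{p_2'})}{1-n_{p_1}}\,\tilde n_q(1-\tilde n_{q'})\,\delta\big(2c(q-q')\big),
\end{equation}
where $p_2'=p_1+p_2-p_1'$. The integrals over $q$ and $q'$ give $T/2c^2$. With $p_T=\pi T/c$, $\kappa=p/p_T$ and $z(\kappa)=1/[2\cosh(\pi\kappa/2)]$, we have
\begin{equation}
\frac1{\tau(p_1)}=\frac{\Lambda^2Tp_T^6}{32\pi^3c^2}\,\nu(\kappa_1),\qquad
z(\kappa_1)\nu(\kappa_1)=\int\dd\kappa_2\,\dd\kappa_1'\,(\kappa_1-\kappa_2)^2(\kappa_1'-\kappa_2')^2\,z(\kappa_2)z(\kappa_1')z(\kappa_2').
\end{equation}
The last integral is a convolution, and the Fourier transform of $z$ is $s=\sech y$. The final pair contributes $G=-2(ss''-s'^2)=2s^4$. The transform of $z\nu$ is therefore $-(4s''G+4s'G'+sG'')=88s^7-72s^5$. By Eq.~(\ref{a:ft}),
\begin{equation}
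\nu(\kappa)=\tfrac1{90}(\kappa^2+1)(\kappa^2+9)(11\kappa^2+5).
\end{equation}
Thus $1/\tau=\pi^3\Lambda^2T^7/64c^8$. With Eq.~(\ref{s:Y}) this gives Eqs.~(\ref{eq:main}) and (\ref{eq:taup}).

\subsection{Crossover to phonons}

Take $K\to\infty$ at fixed $KT^2/c^4$. In the frame moving with velocity $c$, the right movers have the Hamiltonian \cite{PM}
\begin{equation}
X=\frac{X_1}{m^*}+\frac{X_2}{8c},\qquad
X_1=\frac{2\pi^2}3\int\dd x\,\rho_+^3,\qquad
X_2=\pi\int\dd x\,(\der_x\rho_+)^2=\sum_{q>0}q^3a_q^\dagger a_q .
\label{s:X}
\end{equation}
Here $m^*=4\sqrt K/3$, the operators $a_q$ annihilate phonons, and products are normal ordered.

Relaxation is caused by couplings linear in $\rho_-$. On shell, the continuity equation allows a conserved density of right movers that multiplies $\rho_-$ to be replaced by its co-moving current divided by $-2c$. This current is of the next order in the KdV scaling. The couplings to $\rho_+$ and $\rho_+^2$ therefore reduce to couplings to the densities of $X_1$ and $X_2$, while the density of $X$ drops out at this order. One operator remains:
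\begin{equation}
\delta H=-\frac\Lambda2\int\dd x\,\rho_-(\der_x\rho_+)^2 .
\end{equation}
Its coefficient is fixed by the fermionic matrix element $-\Lambda[(p_1-p_1')^2-(p_1-p_2')^2]=\Lambda(p_1-p_2)(p_1'-p_2')$. As a check, replacing $X_2$ by $-8cX_1/m^*$ in $\delta H$ gives the phonon vertex $Y_P=8c\Lambda P/m^*=2\pi\alpha P/g$, which agrees with Eq.~(\ref{s:Bog}).

Let $X_\perp$ be the fluctuation of $X$ orthogonal to the number and momentum of right movers. In the golden-rule approximation, the initial decay rate of its autocorrelation function is
\begin{equation}
\frac1{\tau_X}=\frac{1}{2\langle X_\perp^2\rangle}\int_{-\infty}^{\infty}\dd t\,\langle\dot X(t)\dot X(0)\rangle,\qquad
\dot X=i[\delta H,X]=-\frac{\pi\Lambda}{m^*}\int\dd x\,\rho_-(\der_x\rho_+)^3 .
\end{equation}
We have dropped terms with derivatives of $\rho_-$, since energy conservation selects its small wave numbers. The energies in $X$ are much smaller than $T$, so the averages are those of free phonons for any $KT^2/c^4$.

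The integral over $x$ and $t$ factorizes in the variables $x\pm ct$, with Jacobian $1/2c$. The left-moving factor is $\int\dd x\,\langle\rho_-(x)\rho_-(0)\rangle=T/2\pi c$. In the right-moving factor we shift $x$ by half of the imaginary period. The correlators of $\rho_+$ and $\der_x\rho_+$ become $p_T^2s^2/4\pi^2$ and $p_T^4(6s^4-4s^2)/4\pi^2$, with $y=p_Tx$. Wick's theorem and Eq.~(\ref{a:int}) give
\begin{equation}
\frac1{2L}\int\dd t\,\langle\dot X(t)\dot X(0)\rangle=\frac{16\,\Lambda^2\,T\,p_T^{11}}{385\,\pi^5m^{*2}c^2}.
\label{s:num}
\end{equation}
The operators $X_1$ and $X_2$ are uncorrelated, since they have opposite parity in $\rho_+$. With the integrals $I_r$ of Eq.~(\ref{a:I}),
\begin{equation}
\frac{\langle X_\perp^2\rangle}{L}
=\frac{p_T^5}{24\pi^2m^{*2}}\int\dd y\,s^6+\frac{(T/c)^7}{128\pi c^2}\Big(I_6-\frac{I_4^2}{I_2}\Big)
=\frac{2p_T^5}{45\pi^2m^{*2}}+\frac{3p_T^7}{700\pi^2c^2}.
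\label{s:den}
\end{equation}
The ratio of Eqs.~(\ref{s:num}) and (\ref{s:den}) is Eq.~(\ref{eq:cross}). At fixed $K$ and $T\ll c^2/\sqrt K$ only $X_1$ matters. The same calculation then gives $1/\tau_X=4608/(77\tau)$ at any coupling.

\subsection{Equilibration rate}

By Eq.~(\ref{s:kick}), a hole at $k=0$ feels the random force $2\pi c\,\Gamma_*\rho_+\dot\rho_-$. Here $\Gamma_*$ is minus the value of Eq.~(\ref{eq:Gamma}) at $V=0$ and $b_\pm=b_*$. Each chiral density has the local spectrum $\omega/[2\pi c^2(1-e^{-\omega/T})]$. Hence $\langle\Delta P^2\rangle=Bt$, with
\begin{equation}
B=\frac{\Gamma_*^2}{2\pi c^2}\int_{-\infty}^\infty\frac{\omega^4\,\dd\omega}{4\sinh^2(\omega/2T)}=\frac{4\pi^3}{15}\,\frac{\Gamma_*^2T^5}{c^2}.
\end{equation}
In our notation, the equilibration rate of Ref.~\cite{MA1} is $1/\tau_{\rm eq}=3n^2c^3B\,e^{-\Delta/T}/(T^3\sqrt{2\pi M_*T})$. Substituting $B$ gives Eq.~(\ref{eq:eq}).

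\appendix
\section{Identities}

For $s=\sech y$ one has $(s^r)''=r^2s^r-r(r+1)s^{r+2}$. Starting from $\int\dd\kappa\,e^{i\kappa y}z(\kappa)=s$, this gives
\begin{equation}
s^{2r+1}=\frac1{(2r)!}\int\dd\kappa\,e^{i\kappa y}\,z(\kappa)\prod_{a=1}^r\big[\kappa^2+(2a-1)^2\big].
\label{a:ft}
\end{equation}
The same recursion shows that the integrals of $s^6$, $s^8$, $s^{10}$ and $s^{12}$ over the real line are $\frac{16}{15}$, $\frac{32}{35}$, $\frac{256}{315}$ and $\frac{512}{693}$. Therefore
\begin{equation}
\int_{-\infty}^\infty\dd y\,(6s^4-4s^2)^3=\frac{4096}{1155}.
\label{a:int}
\end{equation}
Finally,
\begin{equation}
I_r=\int_0^\infty\frac{x^r\,\dd x}{4\sinh^2(x/2)}=r!\,\zeta(r),\qquad
I_2=\frac{\pi^2}3,\quad I_4=\frac{4\pi^4}{15},\quad I_6=\frac{16\pi^6}{21}.
\label{a:I}
\end{equation}

\end{document}
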